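\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4-1}

\begin{document}

\title{Exact bounds on the coarsening dynamics of isolated Bose mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact bounds on domain coarsening in a binary Bose gas that evolves under the many-body Schr\"odinger equation, in any dimension $d\geq2$ and without a mean-field, kinetic, or hydrodynamic approximation. The domain size $L(t)$ is controlled by the amount $\delta s$ by which the entanglement entropy density falls short of its thermal value. For strongly segregating mixtures we prove, with no assumption on the dynamics, that $\delta s$ decays no faster than $t^{-2/3}$ on time average. If the gas thermalizes at this maximal rate, $L(t)$ is bounded above and below by multiples of $t^{2/3}$. For general short-range repulsions with a hard core, single-length scaling of the entropy implies $1/z\leq2/3$. In addition, we show that in Gross-Pitaevskii theory every domain pattern out of mechanical equilibrium releases a finite part of its wall energy in a time of order $L^{3/2}$.
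\end{abstract}

\maketitle

A mixture of two immiscible fluids approaches equilibrium through the growth of single-species domains. At late times, the pattern is expected to be self-similar, with a domain size $L(t)\sim t^{1/z}$ that defines the \emph{dynamical critical exponent} $z$~\cite{bray}. When surface tension is balanced by inertia, dimensional analysis gives $1/z=2/3$~\cite{furukawa}. This argument presupposes a hydrodynamic description and a sink for the energy of the disappearing walls. Neither is given in an isolated quantum gas, which conserves both its energy and its entropy and can relax only by entangling its parts. Here, we show that the exponent $2/3$ nevertheless follows from the many-body Schr\"odinger equation, as a limit on how fast such a gas can coarsen and thermalize.

For binary Bose condensates, Hofmann, Natu, and Das Sarma found $1/z=0.68(2)$ in simulations of the two-dimensional Gross-Pitaevskii (GP) equations~\cite{hofmann}, and left open what happens once collisions invalidate that description. The same growth law appears in simulations of easy-axis spinor gases~\cite{kudo,williamson} and in an effective theory derived from the GP equations~\cite{gliott}, and somewhat slower growth has been measured~\cite{huh}. Rigorous bounds on coarsening go back to Kohn and Otto~\cite{kohn} and have been extended to viscous liquids~\cite{viscous}, but they start from dissipative continuum equations. Quantum speed limits for macroscopic transport~\cite{hamazaki,kobashi} do apply to unitary evolution, but they do not give a growth exponent. To our knowledge, no bound of the Kohn-Otto type was known for an isolated many-body system. We adopt their strategy of combining a transport inequality with an inequality for the cost of walls, and we prove both for the quantum gas.

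We consider two species of bosons, labeled by $\alpha=\pm1$, in a periodic cube of side $\Lambda$ in $d\geq2$ dimensions. With $\hbar$, $k_B$, and the mass set to one, the Hamiltonian is
\begin{align}
H=-\sum_i\frac{\nabla_i^2}{2}+\sum_{\rm like}U(x_i-x_j)+\sum_{\rm unlike}W(x_i-x_j),
\end{align}
where the last two sums run over pairs. Both potentials are nonnegative, have finite range, and are bounded outside a hard core. The smaller core diameter is our unit of length. The state has density $n$ and finite energy density $e$. We take it to be translation invariant and remove this restriction below.

The order parameter is the magnetization averaged over a distance $D$,
\begin{align}
m_D(y)=\frac1{D^d}\sum_i\alpha_i\,\varphi\Bigl(\frac{x_i-y}{D}\Bigr),
\end{align}
with $\varphi(x)=\prod_{l=1}^d\max(1-|x^l|,0)$. Its mean square $Q_D(t)=\langle m_D^2\rangle$ is the weight of the structure factor at wave numbers below about $1/D$. We fix a small threshold $\theta>0$ and define the domain size by
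\begin{align}
L(t)=\sup\{D\in[1,\Lambda/4]:\ Q_D(t)\geq\theta\},
\end{align}
with $L=1$ if there is no such $D$. If the pair correlation function has a scaling form, this length is proportional to the one used in Ref.~\cite{hofmann}. Of the initial state we require only that it is mixed on large scales: $Q_D(0)\leq\theta/2$ for all $D$ above some $L_0\geq1$.

Thermalization is measured by the von Neumann entropy $\ell^ds_\ell(t)$ of the reduced state in a cube of side $\ell$, where $2\leq\ell\leq\Lambda/2$. Let $T=1/\beta>0$, $\mu$, and $p$ be the equilibrium temperature, chemical potential, and pressure that belong to $e$ and $n$. The thermal entropy density is $s_{\rm eq}=(e-\mu n+p)/T$, and we set
\begin{align}
\delta s=\max(s_{\rm eq}-s_\ell,0),\qquad \Delta=\delta s+\frac1\ell .
\end{align}
The size $\ell$ may depend on time. In the following, $C$ and $c$ denote positive constants that may depend on $d$, the potentials, $T$, $\mu$, and $\theta$, but not on $\Lambda$, $\ell$, $D$, $t$, or the state.

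Our results rest on two inequalities. The first is a speed limit, which holds for all of the above interactions:
\begin{align}
L(t)\leq L_0+C\sqrt t+C\int_0^t dt'\sqrt{\Delta(t')} .\label{eq:speed}
\end{align}
The second expresses a positive surface tension:
\begin{align}
L(t)\geq \frac{c}{\Delta(t)} .\label{eq:wall}
\end{align}
We prove it for \emph{strongly segregating} mixtures. By this we mean that $W$ is a pure hard core whose diameter $R$ exceeds a finite value $R_0(U,T,\mu,d)$, and we then take $\theta\leq R^{-2d}/8$. The potential $U$, the temperature, and the chemical potential are arbitrary, so the gas may be deeply degenerate. Averaging a state over translations can only raise $s_\ell$, by concavity. Both inequalities therefore hold for arbitrary states, including pure ones, if $Q_D$ and $s_\ell$ are averaged over position.

We first extract the exponent. Choose $\ell=2+t^\kappa$ with $2/3<\kappa<1$. Such a subsystem is much smaller than the distance of order $t$ over which entanglement is expected to spread~\cite{kim}. Suppose that a function $v(t)>0$ obeys $v^{-2}\leq C\mathcal L$, where
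\begin{align*}
\mathcal L(t)=L_0+t^{1/2}+t^{1-\kappa/2}+\int_0^tdt'\,v(t') .
\end{align*}
Then $\dot{\mathcal L}\geq v\geq c\mathcal L^{-1/2}$, so that $\mathcal L\geq ct^{2/3}$. The first three terms grow more slowly than this, and hence $\int_0^tv\,dt'\geq ct^{2/3}$ beyond a time $t_0$ that depends on $L_0$ and $\kappa$ but not on $\Lambda$. By Eqs.~\eqref{eq:speed} and~\eqref{eq:wall}, we may take $v=\sqrt\Delta$. Since $1/\ell$ contributes only $O(t^{1-\kappa/2})$ to the integral, we obtain our main result,
\begin{align}
\Bigl[\frac1t\int_0^tdt'\sqrt{\delta s(t')}\Bigr]^2\geq c\,t^{-2/3}\qquad(t\geq t_0).\label{eq:main}
\end{align}
It holds for every initially mixed state of a strongly segregating mixture as long as $\ell\leq\Lambda/2$, and thus up to infinite times in the thermodynamic limit. It assumes neither scaling nor ergodicity, nor that the entropy increases monotonically.

Two statements about the domain size follow. First, if such a mixture thermalizes at the fastest rate compatible with Eq.~\eqref{eq:main}, $\delta s=O(t^{-2/3})$, then Eqs.~\eqref{eq:speed} and~\eqref{eq:wall} give the two-sided law
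\begin{align}
c'\,t^{2/3}\leq L(t)\leq C'\,t^{2/3}\label{eq:twosided}
\end{align}
at all late times. Second, consider any of our mixtures, however weakly immiscible. Assume single-length scaling of the entropy, $\delta s=O(1/L)$, which says that the deficit is at most of the order of the wall density. Then Eq.~\eqref{eq:speed} alone allows us to take $v=L^{-1/2}$. This gives $\int_0^tL^{-1/2}dt'\geq c't^{2/3}$, and a power law $L\sim t^{1/z}$ must have $1/z\leq2/3$.

We begin the proofs by relating $\Delta$ to a free energy. Let $H_B$ be the Hamiltonian of a cube $B$ of side $\ell$ with reflecting (Neumann) walls, and let $Z_\ell$ be its grand partition function. For any state $\varrho$ of the cube, the Gibbs variational principle gives
\begin{align}
F(\varrho)=\langle H_B-\mu N\rangle_\varrho-TS(\varrho)+T\ln Z_\ell\geq0 .\label{eq:F}
\end{align}
The reduced state $\varrho_B$ has $\langle N\rangle=n\ell^d$. It also has $\langle H_B\rangle\leq e\ell^d$, because the Neumann kinetic energy is additive and the omitted interactions are repulsive.

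To bound $Z_\ell$, we use a reflection argument due to Robinson~\cite{robinson}. Extend a wave function by reflection, in each coordinate of each particle, to a cube of side $\ell+2$. Multiply it in each coordinate by a smooth cutoff that vanishes at the new faces, equals one beyond unit distance inside $B$, and whose squares at mirror points add up to one. This map is an isometry. It respects the hard cores, since folding back does not increase distances. The cross terms in the kinetic energy cancel between mirror points. The energy thus rises by at most a constant for each particle within unit distance of $\partial B$, and the hard cores allow only $C\ell^{d-1}$ such particles. By the min-max principle, $\ln Z_\ell\leq\ln Z^{\rm D}_{\ell+2}+C\ell^{d-1}$, where D denotes Dirichlet walls. Packing space with noninteracting Dirichlet cubes shows that $\ln Z^{\rm D}_\ell\leq\beta p(\ell+C)^d$. Hence
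\begin{align}
\frac{F(\varrho_B)}{\ell^d}\leq T(s_{\rm eq}-s_\ell)+\frac C\ell\leq C\Delta .\label{eq:FDelta}
\end{align}

We now derive the speed limit. A Lipschitz function $G$ of the particle positions changes at the rate $d\langle G\rangle/dt=\mathcal J(\varrho,G)$, where $\mathcal J=\sum_i\int\nabla_iG\cdot{\rm Im}\,\Psi^*\nabla_i\Psi$ for a pure state and $\mathcal J$ is linear in $\varrho$. Let $\Gamma$ be a symmetric function of the particles in $B$ with $|\nabla_i\Gamma|\leq u$. As in Bloch's argument against equilibrium currents~\cite{bohm}, apply the unitary $e^{-i\lambda\Gamma}$ to a state $\varrho$ of the cube. This leaves the entropy unchanged and raises the energy by at most $-\lambda\mathcal J+\lambda^2u^2\langle N\rangle/2$. Since Eq.~\eqref{eq:F} holds for all real $\lambda$,
\begin{align}
\mathcal J(\varrho,\Gamma)^2\leq2u^2\langle N\rangle_\varrho\,F(\varrho).\label{eq:bloch}
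\end{align}
This is not yet enough, because the currents that drive coarsening are correlated with the pattern outside $B$. We account for these correlations as one does for a Maxwell demon~\cite{sagawa}, and show that only a few bits are involved.

Let $\ell'=\max(\ell,2D)$ and $k=\lfloor\ell'/2D\rfloor$. Stack $k^d$ \emph{blocks} of side $2D$, with centers $y$, into a cube. Cover it with $\lceil\ell'/\ell\rceil^d$ disjoint cubes of side $\ell$, whose total volume is at most $(8kD)^d$. The function $G=\sum_ym_D(y)^2$ has $\langle G\rangle=k^dQ_D$. For one of the covering cubes $B$, write $m_D(y)=m_y^{\rm in}+m_y^{\rm out}$ according to whether the particles lie in $B$. Owing to the hard cores, both parts are bounded in modulus by a constant $m_*$. For each choice $b$ of signs $b_y=\pm1$, define
\begin{align*}
P_b&=\prod_y\frac{1+b_ym_y^{\rm out}/m_*}{2},\\
\Gamma_b&=\sum_y\bigl[(m_y^{\rm in})^2+2m_*b_y\,m_y^{\rm in}\bigr].
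\end{align*}
The $P_b$ are nonnegative, sum to one, and depend only on the particles outside $B$. For a particle in $B$, we have $\nabla_iG=\sum_bP_b\nabla_i\Gamma_b$ and $|\nabla_i\Gamma_b|\leq u=CD^{-d-1}$.

Define conditional states of the cube by $p_b\varrho_b={\rm Tr}_{\rm out}(P_b\varrho)$, with $p_b=\langle P_b\rangle$. The particles in $B$ then contribute exactly $\sum_bp_b\mathcal J(\varrho_b,\Gamma_b)$ to $d\langle G\rangle/dt$. Moreover, $\varrho_B=\sum_bp_b\varrho_b$ is a mixture of $2^{k^d}$ states, so that $S(\varrho_B)\leq\sum_bp_bS(\varrho_b)+k^d\ln2$. By Eq.~\eqref{eq:bloch} and the Cauchy-Schwarz inequality, the contribution of $B$ is bounded in modulus by
\begin{align*}
u\sqrt{2n\ell^d\,[F(\varrho_B)+Tk^d\ln2]} .
\end{align*}
We sum over the cubes and use Eq.~\eqref{eq:FDelta} and $(k/\ell)^d\leq\ell^{-d}+D^{-d}$ to find
\begin{align}
|\dot Q_D|\leq\frac CD\sqrt{\Delta+D^{-d}} .
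\end{align}
If $D>L_0$ and $Q_D(t)\geq\theta$, integration gives $\theta/2\leq CD^{-1}\int_0^t\sqrt\Delta\,dt'+CtD^{-2}$, since $d\geq2$. Solving for $D$ proves Eq.~\eqref{eq:speed}.

We turn to the cost of walls. Divide $B$ into \emph{cells} of side $r=R/(3\sqrt d)$, starting from a corner. Particles in the same or in adjacent cells are closer than $R$ and belong to the same species. Domains are therefore separated by empty cells. We show below that for large $R$, and for every set $\mathcal S$ of complete cells, the Gibbs state of $B$ obeys the Peierls estimate
\begin{align}
{\rm Prob}(\mathcal S\text{ is empty})\leq\varepsilon^{|\mathcal S|},\qquad\varepsilon=Ce^{-r/2}.\label{eq:peierls}
\end{align}
In this estimate and its application, the constants are independent of $R$ unless stated otherwise.

Let $D$ be the first multiple of $2r$ above $L(t)$. If $\ell<2D$, Eq.~\eqref{eq:wall} follows from $\Delta\geq1/\ell$. Otherwise $Q_D<\theta$, and $B$ contains $k^d$ blocks, $k=\lfloor\ell/2D\rfloor$, each of which has $M^d$ cells with $M=2D/r$. In each block, group the empty cells into components $\gamma$ that are $*$-connected, meaning that contact at a corner suffices. Assign to them the weights
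\begin{align*}
w(\gamma)=\frac{\min(|\gamma|^{d/(d-1)},M^d)}{M}\leq\min\Bigl(|\gamma|,\frac{|\gamma|^2}{M}\Bigr).
\end{align*}

All but $CM\sum_\gamma w(\gamma)$ cells of a block are occupied by one and the same species. To see this, we use two facts about a cubic block, in the manner of Ref.~\cite{deuschel}. First, a set $E$ of at most half the cells shares at least $c|E|^{(d-1)/d}$ faces with the remaining ones~\cite{bollobas}. Second, the outer boundary of a face-connected set within any one component of its complement is $*$-connected~\cite{deuschel,timar}. Remove a single $\gamma$, and call a cell \emph{cut off} unless it lies in a remaining face-connected component with more than half of all cells. Since $\gamma$ has at most $2d|\gamma|$ faces, the first fact shows that it cuts off at most $CMw(\gamma)$ cells. By the second fact, two occupied cells that are separated by empty cells are separated by a single $\gamma$. The cells that are never cut off are thus joined by occupied cells, which proves the claim.

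A cell holds at most $N_*\leq Cr^d$ particles, and $\varphi\geq2^{-d}$ on the central $(M/2)^d$ cells of a block. If the exceptional cells make up a fraction of at most $\eta=4^{-d}/(2+2N_*)$, then
\begin{align*}
|m_D(y)|\geq\frac{M^d}{D^d}\bigl[4^{-d}-\eta(1+N_*)\bigr]=\frac{1}{2(2r)^d}\geq\sqrt{2\theta}.
\end{align*}
Since $Q_D<\theta$, this has probability at most $1/2$ in the actual state. The sum $Y$ of all weights in all blocks therefore has $\langle Y\rangle\geq c\eta M^{d-1}k^d$. In the Gibbs state, we expand $e^Y=\prod_\gamma[1+(e^{w(\gamma)}-1)]$ and apply Eq.~\eqref{eq:peierls} to each term:
\begin{align*}
\ln\langle e^Y\rangle_\beta\leq\sum_\gamma(e^{w(\gamma)}-1)\,\varepsilon^{|\gamma|}\leq C\varepsilon M^{d-1}k^d .
\end{align*}
Here the sum runs over all $*$-connected subsets of the blocks. We used $e^w-1\leq|\gamma|^2e^{|\gamma|}/M$, and that a given cell lies in at most $C^j$ such sets of size $j$. The variational principle and the Golden-Thompson inequality now give
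\begin{align}
\beta F(\varrho_B)\geq\langle Y\rangle-\ln\langle e^Y\rangle_\beta\geq(c\eta-C\varepsilon)M^{d-1}k^d .
\end{align}
The bracket is positive for large $R$, because $\eta\geq cr^{-d}$ while $\varepsilon$ is exponentially small. Hence $F(\varrho_B)/\ell^d\geq c/D$, where $c$ now depends on $R$. With Eq.~\eqref{eq:FDelta} and $D\leq(1+2r)L$, this is Eq.~\eqref{eq:wall}.

It remains to establish Eq.~\eqref{eq:peierls}. Phase separation was proved for the classical Widom-Rowlinson gas in Refs.~\cite{ruelle,chayes}, and for its quantum version with Boltzmann statistics in Ref.~\cite{quantumWR}. We use the cluster representation of Ref.~\cite{chayes}, but must also control Bose exchange and the repulsion $U$. In the Feynman-Kac representation~\cite{ginibre}, the Gibbs state is a gas of loops. A loop consists of \emph{legs} $\omega$, which are reflected Brownian paths of duration $\beta$ and fugacity $e^{\beta\mu}$. The starting points of the legs are the particle positions. Link two legs if they lie on the same loop or come closer than $R$ at some imaginary time. Linked legs belong to the same species. Once $R$ exceeds the range of $U$, the sum over species therefore gives the weight $2^{n_c}e^{-\mathcal U}$. Here $n_c$ is the number of linked clusters, and $\mathcal U$ is the time-integrated potential $U$ between all legs.

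Let $\nu(\omega)$ be the largest number of nonoverlapping time intervals, each within one half of $[0,\beta]$, over which a leg is displaced by at least $r/20$. Call the leg \emph{fast} if $\nu\geq1$. Any other leg stays within $r/10$ of its starting point. Call a cell \emph{exposed} if a fast leg comes within $R$ of it.

Suppose first that the cells of $\mathcal S$ are empty and not exposed. In each of them, insert arbitrary loops confined to the concentric cube of side $r/2$. For large $r$, these are out of the range of $U$ from all other legs. Their total weight is a one-species Dirichlet partition function, which is at least $e^{cr^d}$ by the packing argument used above. An insertion links only legs that start in a bounded number of nearby cells, and legs that start in the same cell are linked already. It thus lowers $n_c$ by at most $C$. The original configuration is recovered by deleting the legs that start in $\mathcal S$. The probability of this case is therefore at most $\varepsilon_1^{|\mathcal S|}$, with $\varepsilon_1=Ce^{-cr^d}$.

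Next, we bound the probability that all cells of $\mathcal S$ are exposed. Let $h(\omega)$ be the number of these cells that $\omega$ exposes, and let $\mathcal W_{xy}$ be the unnormalized measure of legs from $x$ to $y$. If $\nu\geq j$, one half of the leg contains at least $j/2$ of the intervals. By the strong Markov property, each costs a factor $e^{-cr^2}$, while the heat kernel of the other half is bounded. Hence $\mathcal W_{xy}(\nu\geq j)\leq Ce^{-cr^2j}$. A leg with $\nu=j\geq1$ consists of at most $j+2$ pieces of diameter at most $r/20$. It thus has $h\leq Cj$, and its ends lie within $Cjr$ of the center $x_s$ of any cell $s$ that it exposes. Summing over $j$, we find for large $r$
\begin{align}
A(x,y)&\equiv e^{\beta\mu}\int d\mathcal W_{xy}\,(e^{rh}-1)\nonumber\\
&\leq e^{-cr^2}\sum_{s\in\mathcal S}e^{-(|x-x_s|+|y-x_s|)/r}.\label{eq:kernel}
\end{align}
This kernel is nonnegative and symmetric, and its row sums $\bar A(x)=\int dy\,A(x,y)$ are below $1/2$.

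Now expand $\prod_\omega[1+(e^{rh(\omega)}-1)]$, and drop all interactions of the legs that carry a factor $e^{rh}-1$. This gives an upper bound, since the interactions are repulsive. Loops that consist entirely of such marked legs sum to $\det(1-A)^{-1}$ for each species. The unmarked legs rebuild the operator $e^{-\beta(H_B-\mu N)}$. Each of them is joined to the next by a possibly empty chain of marked legs, with kernel $(1-A)^{-1}$. Therefore
\begin{align*}
\bigl\langle e^{r\sum_\omega h(\omega)}\bigr\rangle_\beta
&\leq\frac{\bigl\langle[(1-A)^{-1}]^{\otimes N}\bigr\rangle_\beta}{\det(1-A)^2}\\
&\leq\frac{\bigl\langle\prod_i[1+2\bar A(x_i)]\bigr\rangle_\beta}{\det(1-A)^2}.
\end{align*}
The second step holds because a nonnegative symmetric kernel is bounded, as a quadratic form, by its row sums, and those of $(1-A)^{-1}$ are at most $1+2\bar A$.

For $j\geq2$, we have ${\rm Tr}A^j\leq2^{2-j}\sup A\int\bar A$. By Eq.~\eqref{eq:kernel} and the hard cores, both $-\ln\det(1-A)=\sum_j{\rm Tr}A^j/j$ and $\sum_i\bar A(x_i)$ are then at most $Cr^{2d}e^{-cr^2}|\mathcal S|$. The expectation is thus below $e^{|\mathcal S|}$ for large $r$. If all cells are exposed, $\sum_\omega h\geq|\mathcal S|$, so this event has probability at most $\varepsilon_2^{|\mathcal S|}$ with $\varepsilon_2=e^{1-r}$. Finally, we sum over the ways to split an empty set into unexposed and exposed cells, and bound each term by the geometric mean of the two estimates. The result is $(\sqrt{\varepsilon_1}+\sqrt{\varepsilon_2})^{|\mathcal S|}$. This proves Eq.~\eqref{eq:peierls} and completes the derivation of Eqs.~\eqref{eq:speed}--\eqref{eq:twosided}.

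So far, we have limited how fast domains can evolve. We now show that in the GP model of Ref.~\cite{hofmann}, with $d=2$ or $3$, the time scale $L^{3/2}$ is attained. In units of the healing length and the bulk density, the potential energy density is
\begin{align*}
V(a)=\tfrac12(a_1^2+a_2^2-1)^2+(g_{12}/g-1)\,a_1^2a_2^2 ,
\end{align*}
where $a_i=|\psi_i|$ and $g_{12}>g>0$. The wall tension $\sigma$ is the distance from $(0,1)$ to $(1,0)$ in the metric $\sqrt{2V}|da|$. Take a pattern $\Omega$ of finite perimeter in a periodic box and magnify it by a factor $L$. We measure lengths in units of $L$ and energies in units of $L^{d-1}$, and set $t=L^{3/2}\tau$. The conserved energy and its flow part are
\begin{align*}
E=\int\Bigl(\frac{|\nabla\psi|^2}{2L}+LV\Bigr),\qquad E_{\rm flow}=\sum_i\int\frac{|j_i|^2}{2a_i^2},
\end{align*}
with $j_i=L^{-1/2}\,{\rm Im}\,\psi_i^*\nabla\psi_i$. Smooth solutions obey $\partial_\tau a_i^2=-\nabla\cdot j_i$. For any smooth divergence-free field $X$, the momentum balance reads
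\begin{align}
\frac{d}{d\tau}\int(j_1+j_2)\cdot X=\int\Pi_{kl}\,\partial_kX_l ,\label{eq:momentum}
\end{align}
where $\Pi_{kl}=L^{-1}{\rm Re}\,\partial_k\psi^\dagger\partial_l\psi$.

We assume that the energy initially resides in the walls: as $L\to\infty$, $a_1^2$ tends in the mean to the indicator function of $\Omega$, and $E\to\sigma|\partial\Omega|$. We also assume that the pattern is out of mechanical equilibrium. This means that $X$ can be chosen with $\sigma\int_{\partial\Omega}\hat n_k\hat n_l\partial_kX_l=1$, where $\hat n$ is the inner normal. For smooth walls, it suffices that the mean curvature varies along one of them. We claim that for every sufficiently small $\vartheta>0$ and all large $L$, the time $t_\vartheta$ at which $E_{\rm flow}$ first reaches $\vartheta E$ obeys
\begin{align}
c\,L^{3/2}\leq t_\vartheta\leq C\,L^{3/2},\label{eq:gp}
\end{align}
with constants that depend only on $\Omega$, $\vartheta$, and $g_{12}/g$. Vortices, sound, and the reconnection of walls are all allowed.

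The proof uses a calibrated energy of the kind employed for diffuse interfaces in Refs.~\cite{luckhaus,fischer}. Let $\Phi(a)$ be the distance from $(0,1)$ in the above metric, truncated at $\sigma$. Then $|\Phi-\sigma a_1^2|\leq C\sqrt V$, and $\int V\leq E/L$. The continuity equation and the bound $\int|j_i|\leq C\sqrt{E_{\rm flow}}$ thus give, for any fixed smooth vector field $\zeta$,
\begin{align}
\int\zeta\cdot\nabla\Phi=\sigma\int_{\partial\Omega}\zeta\cdot\hat n+O(\tau)+o(1),\label{eq:frozen}
\end{align}
where $o(1)$ vanishes as $L\to\infty$, uniformly in $\tau$. Given $\delta>0$, choose a smooth field $\xi$ with $|\xi|\leq1$ and $\sigma\int_{\partial\Omega}(1-\xi\cdot\hat n)\leq\delta$. Since $|\nabla\Phi|\leq|\nabla a|^2/2L+LV$,
\begin{align}
E_{\rm flow}\leq\mathcal E\equiv E-\int\xi\cdot\nabla\Phi\leq\delta+C_\delta\tau+o(1).\label{eq:calib}
\end{align}
Taking first $\delta$ and then $\tau$ small proves the lower bound in Eq.~\eqref{eq:gp}. It also shows that $E_{\rm flow}(0)\to0$.

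For the upper bound, set $u=|\xi\cdot\nabla\psi|$ and $v=L\sqrt{2V}$. The integrand of $\mathcal E$ is a sum of three nonnegative terms,
\begin{align*}
\frac{|\nabla\psi|^2-u^2}{2L}+\frac{(u-v)^2}{2L}+\Bigl(\frac{uv}{L}-\xi\cdot\nabla\Phi\Bigr).
\end{align*}
Note that $|\nabla\psi-\xi(\xi\cdot\nabla\psi)|^2\leq|\nabla\psi|^2-u^2$. The three terms therefore allow us to replace $\Pi_{kl}$ successively by $\xi_k\xi_lu^2/L$, $\xi_k\xi_luv/L$, and $\xi_k\xi_l\,\xi\cdot\nabla\Phi$. By the Cauchy-Schwarz inequality, the integrated error is $O(\sqrt{\mathcal EE})$. We then apply Eq.~\eqref{eq:frozen} with $\zeta=(\xi_k\xi_l\partial_kX_l)\xi$, and use $|\xi-\hat n|^2\leq2(1-\xi\cdot\hat n)$. For $\tau\leq1$, the right-hand side of Eq.~\eqref{eq:momentum} is thus at least $1-C\sqrt\delta-C_\delta\sqrt\tau-o(1)$. For small $\delta$, this exceeds $1/2$ up to a time $\tau_1>0$ that is independent of $L$. Hence $\int(j_1+j_2)\cdot X\geq\tau_1/2-o(1)$ at that time, and $E_{\rm flow}(\tau_1)\geq c\tau_1^2$. This completes the proof of Eq.~\eqref{eq:gp}.

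We now comment on the relevance to experiments. The many-body bounds include quantum fluctuations, the thermal cloud, and all collisions contained in $H$. They therefore remain valid beyond the collision time that limits the GP description, as long as particle loss and external heating are negligible. Equation~\eqref{eq:wall} also turns an image of the domains into a bound on the entanglement entropy of a large region, a quantity that is hard to measure except in small systems~\cite{kaufman}. We have made no attempt to optimize the constants. Equation~\eqref{eq:gp} can be tested without waiting for the scaling regime, by imprinting one pattern at several sizes.

Finally, we state what has not been shown. We do not prove that a given quench thermalizes at the maximal rate, so Eq.~\eqref{eq:twosided} is conditional, whereas Eq.~\eqref{eq:main} is not. Equation~\eqref{eq:gp} covers one stage of the evolution, before heat has accumulated. For weakly immiscible mixtures, the bound $1/z\leq2/3$ relies on the scaling assumption $\delta s=O(1/L)$. Extending Eq.~\eqref{eq:main} to them would require only the equilibrium estimate behind Eq.~\eqref{eq:wall}. We have not addressed the autocorrelation exponent.

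In conclusion, we have bounded the domain size of an isolated Bose mixture from both sides in terms of its entanglement entropy. For strongly segregating mixtures, these bounds show that unitary evolution cannot remove the entropy deficit faster than $t^{-2/3}$ on time average, and that thermalization at this rate forces $1/z=2/3$. The exponent found in mean-field simulations is thus an exact limit of the underlying quantum dynamics.

\end{document}
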